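# A short proof of the Drasin–Saksman theorem on the growth of frequently hypercyclic entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drasin and Saksman determined the slowest possible growth, in every $L^p$ mean, of an entire function that is frequently hypercyclic for differentiation. We give a short, self-contained proof of their full theorem. The Taylor coefficients are built by overwriting a sequence periodically, with longer and longer periods. This reduces the growth problem to a single arithmetic progression of the exponential series, which we estimate on every circle at once.

## 1. Introduction

Give the space $H(\mathbb C)$ of entire functions the topology of locally uniform convergence. Following Bayart and Grivaux [3], call $f\in H(\mathbb C)$ *frequently hypercyclic* (for differentiation) if, for every nonempty open $U\subset H(\mathbb C)$, the set $A=\{n\ge1:f^{(n)}\in U\}$ has positive lower density:
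$$\liminf_{x\to\infty}\frac{|A\cap[1,x]|}{x}>0.$$
Put
$$M_p(f,r)=\Big(\frac1{2\pi}\int_{-\pi}^{\pi}|f(re^{i\theta})|^p\,d\theta\Big)^{1/p},\qquad M_\infty(f,r)=\max_{|z|=r}|f(z)|,$$
and let $p'$ be the exponent conjugate to $p$. Set $a(p)=1/(2p)$ for $1\le p\le2$ and $a(p)=1/4$ for $2\le p\le\infty$.

**Theorem** (Drasin and Saksman [6, Theorem 1.1]).

**(a)** *For every $1<p\le\infty$ and $c>0$ there is a frequently hypercyclic $f$ with*
$$M_p(f,r)\le c\,e^r r^{-a(p)}\qquad\text{for all }r>0.$$
*In particular, one can have $M_\infty(f,r)\le c\,e^rr^{-1/4}$.*

**(b)** *For every $\phi:(0,\infty)\to[1,\infty)$ with $\phi(r)\to\infty$ as $r\to\infty$ there is a frequently hypercyclic $f$ with*
$$M_1(f,r)\le\phi(r)\,e^rr^{-1/2}\qquad\text{for all }r>0.$$

**(c)** *These rates are optimal. For every frequently hypercyclic $f$, the quantity*
$$\limsup_{r\to\infty}r^{a(p)}e^{-r}M_p(f,r)$$
*is positive if $1<p\le\infty$ and infinite if $p=1$.*

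### Previous work

Blasco, Bonilla and Grosse-Erdmann [4] proved (c), and Bonet and Bonilla [5] proved (b). The main part, (a), is due to Drasin and Saksman and answers a question of Bonilla and Grosse-Erdmann.

The proof in [6] cuts the Taylor series into blocks with degrees in $[n^2,(n+1)^2)$ and fills them using Rudin–Shapiro or de la Vallée Poussin polynomials. Each block is estimated on two circles by comparing a Fourier multiplier with the heat kernel. The estimates are then glued by the maximum principle, a summation lemma and the three circles theorem.

I know of no essentially different proof of the full theorem. Gilmore, Saksman and Tylli [7] adapted the block construction to $L^2$ means of harmonic functions. Mouze [10] extended the theorem to weighted densities, using the two main propositions of [6]. Random series give a simple construction (Nikula [11]; see also Agneessens and Grosse-Erdmann [1]), but lose a logarithmic factor in the maximum modulus.

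### What is new

The contribution is a simpler proof of (a) and (b), with two ingredients.

1. **Overwriting replaces blocks.** At step $k$ we write the $k$th target polynomial into the coefficient sequence at *every* positive multiple of a large integer $N_k$, erasing what was there. Later steps spoil only a small proportion of these copies. The change made at each step is a linear combination of series along whole arithmetic progressions.

2. **One estimate covers all radii.** The sequence $n\mapsto r^n/n!$ rises and then falls, so its superlevel sets are intervals. Integrating the Rudin–Shapiro bound over these intervals gives the factor $r^{-1/4}$ directly.

No block decomposition, multiplier estimate, heat kernel, gluing argument or de la Vallée Poussin kernel is needed. The proof also gives slightly more than the stated theorem: a *single* function satisfies (b) and has growth $O(e^rr^{-1/(2p)})$ for every $p\in(1,2]$.

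Several ideas are borrowed. The use of Rudin–Shapiro signs for $p>2$, and of interpolation between $L^1$ and $L^2$ for $p<2$, comes from [6]. An inequality like (5) below, for a unimodal sequence summed along a progression, is used in [7]. The overwriting is in the spirit of Toeplitz sequences [9] and of the construction of frequently hypercyclic vectors from periodic ones by Grivaux, Matheron and Menet [8]. Lemma 1 is classical, and the proof of (c) follows a sketch in [6]. Both are included for completeness, and no result from these papers is assumed.

## 2. Signs

Throughout, $(\varepsilon_n)_{n\ge0}$ is one of two sequences:

- the **constant signs** $\varepsilon_n=1$, used for $p\le2$;
- the **Rudin–Shapiro signs** $\varepsilon_n=(-1)^{\sum_i d_id_{i+1}}$, where $n=\sum_i d_i2^i$ in binary, used for $p>2$.

Both have the following properties:
$$\varepsilon_{mN+j}=\varepsilon_m\varepsilon_j\quad\text{if $N\ge2$ is a power of $2$ and }0\le j<N/2,\tag{1}$$
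$$\{m:\varepsilon_m=1\}\text{ has lower density at least }1/4.\tag{2}$$
For the Rudin–Shapiro signs, (1) holds because a zero separates the digits of $m$ from those of $j$, and (2) holds because $\varepsilon_{4m+3}=-\varepsilon_{4m+2}$.

**Lemma 1** (Rudin–Shapiro; see [12], and [2] for the best constant). *For the Rudin–Shapiro signs, every finite interval $I$ of nonnegative integers, and $|\zeta|=1$,*
$$\Big|\sum_{m\in I}\varepsilon_m\zeta^m\Big|\le10\sqrt{|I|}.$$

*Proof.* Let $P_s=\sum_{0\le j<2^s}\varepsilon_j\zeta^j$ and $Q_s=\sum_{0\le j<2^s}\varepsilon_{2^s+j}\zeta^j$. By the definition of the signs, $\sum_{0\le j<2^s}\varepsilon_{m2^s+j}\zeta^j$ equals $\varepsilon_mP_s$ for even $m$ and $\varepsilon_mQ_s$ for odd $m$. In particular,
$$P_{s+1}=P_s+\zeta^{2^s}Q_s,\qquad Q_{s+1}=P_s-\zeta^{2^s}Q_s.$$
Since $P_0=Q_0=1$, the parallelogram law gives $|P_s|^2+|Q_s|^2=2^{s+1}$. So the sum over any dyadic interval $[m2^s,(m+1)2^s)$ has modulus at most $2^{(s+1)/2}$.

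The maximal dyadic intervals contained in $I$ partition $I$, and there are at most two of each length. The sum over $I$ therefore has modulus at most $2\sum_{2^s\le|I|}2^{(s+1)/2}\le10\sqrt{|I|}$. ∎

## 3. One arithmetic progression

For integers $0\le j<N$ put
$$E_{N,j}(z)=\sum_{m\ge1}\varepsilon_m\frac{z^{mN+j}}{(mN+j)!}.$$

**Lemma 2.** *Let $E=E_{N,j}$ and $r>0$.*

*(i) For the Rudin–Shapiro signs,*
$$e^{-r}M_\infty(E,r)\le15\,N^{-1/4}r^{-1/4}.$$

*(ii) For the constant signs and $1<p\le2$,*
$$e^{-r}M_1(E,r)\le2\min(r^{-1/2},N^{-1/2}),\qquad e^{-r}M_p(E,r)\le2\,N^{-1/(2p')}r^{-1/(2p)}.$$

*Proof.* Let $w_n(r)=e^{-r}r^n/n!$, so that $\sum_{n\ge0} w_n(r)=1$. Cauchy's coefficient estimate and the inequality $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$ give
$$w_n(r)\le e^{-r}M_1(\exp,r)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-r(1-\cos\theta)}\,d\theta\le\sqrt{\frac{\pi}{8r}}\le r^{-1/2}.\tag{3}$$
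For $n\ge1$ the function $r\mapsto w_n(r)$ is largest at $r=n$, so also $w_n(r)\le n^{-1/2}$.

Now fix $r$ and put
$$v_m=w_{mN+j}(r),\qquad V=\max_{m\ge1}v_m,\qquad S=\sum_{m\ge1}v_m.$$
The two bounds on $w_n(r)$ show that
$$V\le\min(r^{-1/2},N^{-1/2}).\tag{4}$$

The ratio $w_{n+1}(r)/w_n(r)=r/(n+1)$ decreases with $n$. Hence, for $t>0$, the sets
$$J_t=\{n\ge0:w_n(r)>t\},\qquad I_t=\{m\ge1:v_m>t\}$$
are finite intervals of integers. Since $m\in I_t$ implies $mN+j\in J_t$, we have $|I_t|\le1+|J_t|/N$. Therefore
$$S=\int_0^V|I_t|\,dt\le V+\frac1N\int_0^\infty|J_t|\,dt=V+\frac1N\le2N^{-1/2}.\tag{5}$$
Together, (4) and (5) give
$$\sqrt{VS}\le\sqrt2\,(Nr)^{-1/4}.\tag{6}$$

(i) Put $\zeta=e^{iN\theta}$ and write $v_m=\int_0^V\mathbf 1_{I_t}(m)\,dt$. By Lemma 1 and the Cauchy–Schwarz inequality,
$$e^{-r}|E(re^{i\theta})|=\Big|\sum_{m\ge1}\varepsilon_mv_m\zeta^m\Big|=\Big|\int_0^V\sum_{m\in I_t}\varepsilon_m\zeta^m\,dt\Big|\le10\int_0^V\sqrt{|I_t|}\,dt\le10\sqrt{VS}.$$
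Now apply (6).

(ii) The triangle inequality gives $e^{-r}M_1(E,r)\le S\le2N^{-1/2}$. Moreover,
$$E(z)=\frac1N\sum_{\omega^N=1}\omega^{-j}e^{\omega z}-\frac{z^j}{j!},$$
so $e^{-r}M_1(E,r)\le2r^{-1/2}$ by (3). This proves the first bound.

By Parseval's identity and (6),
$$e^{-r}M_2(E,r)=\Big(\sum_{m\ge1}v_m^2\Big)^{1/2}\le\sqrt{VS}\le2(Nr)^{-1/4}.$$
Hölder's inequality $M_p\le M_1^{1-2/p'}M_2^{2/p'}$ now yields
$$e^{-r}M_p(E,r)\le2\,r^{-1/2+1/p'}(Nr)^{-1/(2p')}=2\,N^{-1/(2p')}r^{-1/(2p)}.\qquad∎$$

## 4. Proof of (a) and (b)

A nonzero multiple of a frequently hypercyclic function is frequently hypercyclic. It therefore suffices to prove the bounds up to constant factors independent of $r$.

### The construction

Choose polynomials
$$q_k(z)=\sum_{j=0}^{k-1}q_{k,j}\frac{z^j}{j!},\qquad|q_{k,j}|\le k\qquad(k\ge1),$$
such that every polynomial with coefficients in $\mathbb Q+i\mathbb Q$ equals $q_k$ for infinitely many $k$. To do so, list these polynomials with each one repeated infinitely often, and replace the $k$th term by $0$ whenever it violates the constraints.

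Put $N_0=1$ and choose powers of two $N_1,N_2,\dots$ with
$$N_k\ge2^kN_{k-1}.\tag{7}$$
In particular $N_k\ge2^k\ge2k$, so (1) applies with $N=N_k$ and $0\le j<k$. For part (b), also take $N_k$ so large that
$$\phi(r)\ge2^k\quad\text{for all }r\ge\sqrt{N_k}.\tag{8}$$

Start with the zero sequence $b^{(0)}=(b^{(0)}_n)_{n\ge0}$. At **step $k$**, obtain $b^{(k)}$ from $b^{(k-1)}$ by writing
$$b^{(k)}_{mN_k+j}=\varepsilon_jq_{k,j}\qquad(m\ge1,\ 0\le j<k)$$
and leaving all other entries unchanged.

Step $k$ writes numbers of modulus at most $k$, and only at positions $n\ge N_k\ge k$. Thus $|b_n^{(k)}|\le\min(k,n)$, and for each $n$ the entry $b_n^{(k)}$ is eventually equal to a final value $b_n$. Define
$$f_k(z)=\sum_{n\ge0}\varepsilon_nb^{(k)}_n\frac{z^n}{n!},\qquad f(z)=\sum_{n\ge0}\varepsilon_nb_n\frac{z^n}{n!}.$$
These functions are entire, $f_0=0$, and $f_k\to f$ locally uniformly by dominated convergence.

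### Growth

Let $l<k$ and $n\ge N_k$. Whether step $l$ writes at position $n$, and what it writes there, depend only on $n$ modulo $N_l$. Since $N_l$ divides $N_k$, it follows that $b^{(k-1)}_{mN_k+j}$ does not depend on $m\ge1$. Hence, by (1),
$$f_k-f_{k-1}=\sum_{j=0}^{k-1}\big(q_{k,j}-\varepsilon_jb^{(k-1)}_{N_k+j}\big)\,E_{N_k,j}.$$
Each of these $k$ coefficients has modulus at most $2k$. Summing over $k$ gives
$$M_p(f,r)\le\sum_{k\ge1}2k^2\max_{0\le j<k}M_p(E_{N_k,j},r)\qquad(1\le p\le\infty,\ r>0).$$

We insert Lemma 2 and $N_k\ge2^k$. For the Rudin–Shapiro signs and $2<p\le\infty$,
$$M_p(f,r)\le M_\infty(f,r)\le30\,\frac{e^r}{r^{1/4}}\sum_{k\ge1}k^22^{-k/4}.$$
For the constant signs and $1<p\le2$,
$$M_p(f,r)\le4\,\frac{e^r}{r^{1/(2p)}}\sum_{k\ge1}k^22^{-k/(2p')}.$$
For the constant signs and $p=1$,
$$M_1(f,r)\le4\,\frac{e^r}{r^{1/2}}\sum_{k\ge1}k^2\min\big(1,\sqrt{r/N_k}\big)\le4\,\phi(r)\frac{e^r}{r^{1/2}}\sum_{k\ge1}k^22^{-k/4}.$$
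In the last step, if $r<\sqrt{N_k}$ then $\sqrt{r/N_k}\le N_k^{-1/4}\le2^{-k/4}\phi(r)$. Otherwise $1\le2^{-k}\phi(r)$ by (8).

All these series converge, so $f$ has the required growth.

### Frequent hypercyclicity

The argument is the same for both choices of signs. We keep those copies of $q_k$ that carry the sign $+1$ and do not start close to a copy of a later polynomial. Set
$$B_l=\{n\ge1:\ |n-mN_l|<l\text{ for some }m\ge1\},$$
$$A_k=\{mN_k:\ m\ge1,\ \varepsilon_m=1\}\setminus\bigcup_{l>k}B_l.$$

If $n\le x$ and $|n-mN_l|<l$, then $mN_l<2x$, because $l\le mN_l/2$. Each such $m$ accounts for fewer than $2l$ integers $n$. Thus
$$|B_l\cap[1,x]|\le4lx/N_l\qquad\text{for every }x\ge1.$$
By (7), $N_l\ge2^lN_k$ for $l>k$. Together with (2), this shows that $A_k$ has lower density at least
$$\frac1{N_k}\Big(\frac14-4\sum_{l>k}l\,2^{-l}\Big),$$
which is positive for $k\ge8$.

Let $n\in A_k$ and $j\ge0$. We claim that *a step $l>k$ can write at position $n+j$ only if $l\le j$.* Indeed, suppose that $mN_l\le n+j<mN_l+l$ with $m\ge1$. Since $n<mN_l+l$ and $n\notin B_l$, we must have $n\le mN_l-l$. Hence $j\ge l$.

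The claim has two consequences.

- If $j<k$, the entry written at $n+j$ in step $k$ is final. Also $\varepsilon_{n+j}=\varepsilon_j$ by (1) and the definition of $A_k$. So $\varepsilon_{n+j}b_{n+j}=q_{k,j}$.
- If $j\ge k$, only steps $l\le j$ can write at $n+j$. So $|b_{n+j}|\le j$.

Since $f^{(n)}(z)=\sum_{j\ge0}\varepsilon_{n+j}b_{n+j}z^j/j!$, we conclude that
$$\max_{|z|\le R}|f^{(n)}(z)-q_k(z)|\le\sum_{j\ge k}\frac{jR^j}{j!}\qquad(n\in A_k,\ R>0).\tag{9}$$

Every nonempty open $U\subset H(\mathbb C)$ contains a set $\{h:\max_{|z|\le R}|h-q|<\eta\}$, where $R,\eta>0$ and $q$ is a polynomial over $\mathbb Q+i\mathbb Q$. Choose $k\ge8$ such that $q_k=q$ and the right side of (9) is less than $\eta$. Then $f^{(n)}\in U$ for all $n\in A_k$, a set of positive lower density. This proves (a) and (b). ∎

## 5. Proof of (c)

We use two textbook inequalities. The first is Stirling's bound $n!\le e\sqrt n\,(n/e)^n$ for $n\ge1$, that is, $w_n(n)\ge1/(e\sqrt n)$. The second is the Hausdorff–Young inequality: $\|\hat h\|_{\ell^{p'}}\le\|h\|_{L^p}$ for $1<p\le2$, on the circle with normalized measure.

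Let $f(z)=\sum_n a_nz^n/n!$ be frequently hypercyclic. Since $a_n=f^{(n)}(0)$, the sequence $(a_n)$ is unbounded and the set $G=\{n:|a_n|>1\}$ has positive lower density.

**The case $p=1$.** Cauchy's estimate gives
$$\sqrt n\,e^{-n}M_1(f,n)\ge\sqrt n\,|a_n|\,w_n(n)\ge|a_n|/e,$$
which is unbounded.

**The case $1<p\le2$.** The intervals $[s^2,s^2+2s]$, $s=1,2,\dots$, partition the positive integers. Since $G$ does not have density zero, there is $\delta>0$ such that $|G\cap[s^2,s^2+2s]|\ge\delta s$ for infinitely many $s$. Take such an $s$ and put $r=s^2$. For $s^2\le n\le s^2+2s$,
$$w_n(r)=w_{s^2}(s^2)\prod_{i=1}^{n-s^2}\Big(1+\frac i{s^2}\Big)^{-1}\ge\frac1{es}\Big(1+\frac2s\Big)^{-2s}\ge\frac{e^{-5}}{s}.$$
By the Hausdorff–Young inequality,
$$e^{-r}M_p(f,r)\ge\Big(\sum_n|a_nw_n(r)|^{p'}\Big)^{1/p'}\ge\frac{e^{-5}}{s}(\delta s)^{1/p'}=e^{-5}\delta^{1/p'}r^{-1/(2p)}.$$

**The case $2<p\le\infty$.** This follows from the case $p=2$, since $M_p\ge M_2$. ∎

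**Remark.** The construction in Section 4 depends on $p$ only through the choice of signs. So, for a given $\phi$, two functions cover all $p\in[1,\infty]$ up to constant factors. One function cannot do so. If $M_p(f,r)=O(e^rr^{-a(p)})$ held both for some $p<2$ and for some $p>2$, Hölder's inequality would give $M_2(f,r)=o(e^rr^{-1/4})$, contradicting (c).
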